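\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\out}{\operatorname{out}}

\title{The automorphism groups of Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz subshifts, odometers, automorphism group, complexity function, entropy}

\begin{document}

\begin{abstract}
The automorphism group of a Toeplitz subshift is a countable subgroup of its odometer that contains the integers. We prove that there is no other restriction. For every infinite odometer, every such subgroup $G$ and every $h\in[0,\infty)$, there is a coalescent Toeplitz subshift with this odometer, entropy $h$ and automorphism group exactly $G$. When $G/\Z$ is a torsion group, we also realize $G$ with complexity below any prescribed superlinear bound, which is optimal. This answers the questions on realization and on complexity raised by Donoso, Durand, Maass and Petite.
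\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal A$ be a finite alphabet and let $\sigma$ be the shift on $\mathcal A^{\Z}$. A \emph{subshift} is a closed invariant set $X\subseteq\mathcal A^\Z$. Its \emph{complexity} $p_X(m)$ is the number of words of length $m$ that occur in it, and its \emph{entropy} is $\lim\frac1m\log p_X(m)$. The continuous surjections of $X$ commuting with $\sigma$ form the monoid $\End(X,\sigma)$, and the bijective ones form the countable group $\Aut(X,\sigma)$. The subshift is \emph{coalescent} if the two coincide. A sequence is \emph{Toeplitz} if each of its letters repeats along an arithmetic progression, and a \emph{Toeplitz subshift} is the orbit closure of such a sequence.

The maximal equicontinuous factor of a Toeplitz subshift is an odometer, and $\Aut(X,\sigma)$ embeds in it, with $\sigma$ sent to $1$ \cite{DDMP1}. Donoso, Durand, Maass and Petite \cite{DDMP2} studied which groups arise. They realized every infinite finitely generated abelian group with cyclic torsion by a coalescent Toeplitz subshift of zero or arbitrarily large entropy, using products over different primes. Extending an example of Salo \cite{Salo}, they also obtained groups that are not finitely generated with $p_X(m)=O(m^{1+\varepsilon})$. They asked whether every countable subgroup of an odometer can be realized, whether an infinite direct sum of copies of $\Z$ can occur, and whether $m^{1+\varepsilon}$ can be lowered, for instance to $m\log m$.

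Several later works come close to these questions. Pavlov and Schmieding \cite{PS} realized every countable locally finite group as $\Aut(X,\sigma)/\langle\sigma\rangle$ for a minimal subshift of arbitrarily slow superlinear complexity, but their construction is not a Toeplitz one. Cortez and Petite \cite{CP} and Zucker \cite{Zucker} embedded large groups in centralizers of minimal Cantor systems, where no finite alphabet is required. For Toeplitz subshifts, Dymek, Kasjan and Keller \cite{DKK} gave criteria for the group to be trivial, and Gao, Li, Peng and Sun \cite{GLPS} realized $\Z\oplus\Z/n\Z$ in finite topological rank. G\'omez and Petite \cite{GP} controlled centralizers and normalizers of Toeplitz subshifts over residually finite groups.

Our main result, Theorem \ref{thm:main}, says that every countable subgroup $G$ of an infinite odometer with $1\in G$ is the automorphism group of a coalescent Toeplitz subshift. The odometer, the position of $G$ inside it and the entropy can all be prescribed. This gives an algebraic characterization of the automorphism groups of Toeplitz subshifts (Corollary \ref{cor:abstract}), which also shows that the condition $1\in G$ cannot simply be dropped. In Theorem \ref{thm:low} we treat the case where $G/\Z$ is a torsion group, the only one that can occur with subquadratic complexity \cite{CK1}. There we obtain $p_X(m)\le m\,\omega(m)$ for all large $m$, for any given function $\omega$ tending to infinity.

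The difficulty in Theorem \ref{thm:main} is that a translation by, say, an arbitrary $2$-adic integer must be carried out by a single block code. In the language of \cite{BL}, we need a Toeplitz action of $G$ in which the shift alone is expansive. We build a hierarchy in which each level simulates the next, following an idea used for one automorphism by Hochman \cite{Hochman}; see also \cite{DRS,Zinoviadis}. Section \ref{sec:sim} gives such a simulation for any finite number of commuting automorphisms. It uses the commutator method of Barrington \cite{Barrington} and Ben-Or and Cleve \cite{BC}, and Bennett's way of undoing a computation \cite{Bennett}. In Section \ref{sec:main} we deform the grid of each simulation so that it fits the odometer, the deformation being controlled by the level above. Unwanted endomorphisms are excluded by comparing periodic positions, a method that goes back at least to \cite{BK}.

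\section{Background}

\subsection{Odometers and Toeplitz subshifts}
We refer to \cite{Downarowicz} for this material. We fix an infinite odometer $\OO=\varprojlim\Z/p_n\Z$, where $p_n$ divides $p_{n+1}$, and a countable subgroup $G$ with $\Z\subseteq G\subseteq\OO$. A positive integer $q$ is \emph{admissible} if it divides some $p_n$. Elements of $\OO$ can then be reduced modulo $q$, and we put
\[
V(q)=\{g\in G: g\equiv0 \bmod q\}.
\]
We have $G=\Z+V(q)$ and $\bigcap_qV(q)=\{0\}$. A \emph{scale} is a sequence $(q_n)$ of admissible integers such that $q_n$ divides $q_{n+1}$ and every admissible integer divides some $q_n$.

For a sequence $y$, let $\Per_q(y)$ be the set of $a\in\Z$ such that $y$ is constant on $a+q\Z$. It is a union of classes modulo $q$, so for admissible $q$ it makes sense to say that an element of $\OO$ lies in it. A Toeplitz sequence is uniformly recurrent for every power of $\sigma$, and it is alone in its fibre over the odometer of its orbit closure. Every endomorphism is a block code and induces a translation of this odometer. We say that a Toeplitz subshift $X$ \emph{realizes} $G$ if it is coalescent, its odometer is $\OO$, and the translations induced by its automorphisms are exactly those by elements of $G$.

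\subsection{Arrays}
An \emph{array} on an abelian group is a function $W$ from the group to a finite set. The group always has a distinguished element $e$, which is $1$ for $G$. The \emph{row of radius $r$ at $v$} is the word $(W(v+je))_{|j|\le r}$. A quantity attached to $v$ is \emph{determined} by another if it is a function of it, the function being the same for all $v$.

The array $W$ \emph{reads} $g$ (with radius $r$) if $W(v+g)$ is determined by the row of radius $r$ at $v$. If $W$ comes with some real functions $\theta$, we require in addition that their increments $\theta(v+g)-\theta(v)$ be determined by this row. The elements that are read form a semigroup.

For an array $x$ on $G$ we write $x^g=(x(g+k))_{k\in\Z}$. We call $x$ \emph{Toeplitz} if for each $g\in G$ it is constant on $g+V(q)$ for some admissible $q$.

\begin{lemma}\label{lem:criterion}
Let $x$ be a Toeplitz array that reads every element of $G$, let $X$ be the orbit closure of $x^0$ and let $(q_n)$ be a scale. Call $z\in\OO$ \emph{compatible} if there is $\rho\geq0$ such that, for all large $n$ and all $a\in\Z$,
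\[
a+[-\rho,\rho]\subseteq\Per_{q_n}(x^0)\ \Longrightarrow\ a+z\in\Per_{q_n}(x^0).
\]
Assume that every compatible element lies in $G$. Then $K=\{g\in G:x^g=x^0\}$ is a finite group. If $K=\{0\}$, then $X$ realizes $G$.
\end{lemma}

\begin{proof}
If integers $a_j$ converge to $g\in G$, then $\sigma^{a_j}x^0\to x^g$ because $x$ is Toeplitz. So $x^g\in X$. Since $x$ reads $g$, there is a block code $\phi_g\colon X\to X$ with $\phi_g(x^v)=x^{v+g}$ for all $v$. The map $g\mapsto\phi_g$ is a homomorphism into $\Aut(X,\sigma)$ with kernel $K$.

Let $\phi$ be an endomorphism of radius $\rho$. Write $\phi(x^0)=\lim\sigma^{a_j}x^0$ with $a_j\to z\in\OO$. Let $q$ be admissible and let $a\equiv z \bmod q$ be an integer. The $\sigma^q$-orbit closure of $\sigma^ax^0$ is minimal and contains $\phi(x^0)$. Hence $\sigma^ax^0$ is in the $\sigma^q$-orbit closure of $\phi(x^0)$, and $\Per_q(\phi(x^0))+z\subseteq\Per_q(x^0)$. Thus $z$ is compatible. It follows that $z\in G$, that $\phi(x^0)=x^z$, and that $\phi=\phi_z$.

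Applied to the identity, this shows that $K$ is the set of $z\in\OO$ such that $(x^0,z)$ lies in the closure of $\{(\sigma^ax^0,a):a\in\Z\}$. So $K$ is a countable compact group, hence finite. If $K=\{0\}$, then $\sigma^{a_j}x^0\to x^0$ if and only if $a_j\to0$ in $\OO$. The same equivalence holds for the odometer of $X$, so the two odometers are the same completion of $\Z$. Finally, $\phi_g$ induces the translation by $g$.
\end{proof}

\section{Automorphism groups with almost linear complexity}

For an infinite minimal subshift, $\Aut(X,\sigma)/\langle\sigma\rangle$ is a torsion group if $\liminf p_X(m)/m^2=0$ \cite{CK1}, and it is finite if $\liminf p_X(m)/m<\infty$ \cite{CK2,DDMP1}. So neither the hypothesis on $G$ nor the one on $\omega$ can be removed from the following theorem.

\begin{theorem}\label{thm:low}
Assume that $G/\Z$ is a torsion group, and let $\omega(m)\to\infty$. Then $G$ is realized by a Toeplitz subshift on two letters with $p_X(m)\le m\,\omega(m)$ for all large $m$.
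\end{theorem}

For instance, $\Z[1/3]$ is the automorphism group of a dyadic Toeplitz subshift of complexity $O(m\log m)$.

\begin{proof}
\emph{The array.} Let $\iota\colon G\to\mathbb Q$ be the homomorphism with $\iota(1)=1$. Write $G$ as an increasing union of groups $G^{(n)}$, with $G^{(0)}=\Z$ and $m_n=[G^{(n)}:\Z]$ finite. Starting from $q_0=1$ and $S_0=\{0\}$, we choose sets $A_n$ and a scale $(q_n)$ in turn.

The set $A_n$ is a system of representatives of $G^{(n)}/G^{(n-1)}$ containing $0$. By adding integers to its other elements we arrange that $A_n\subseteq V(q_{n-1})$ and that $\iota\ge n$ on $A_n\setminus\{0\}$. Then $S_n=S_{n-1}+A_n$ is a system of representatives of $G^{(n)}/\Z$. We take $q_n>\max(|A_n|q_{n-1},nm_n)$ so that reduction modulo $q_n$ is injective on $S_n+S_n+[-n,n]$, and so that
\[
\omega(m)\ge1+m_{n+1}2^{m_{n+1}}\qquad\text{for all } m\ge q_n .
\]

Let $U_n\subseteq\OO$ be the union of the classes of $S_n$ modulo $q_n$. These sets decrease, and every class modulo $q_{n-1}$ in $U_{n-1}$ meets both $U_n$ and its complement. Put $f=n\bmod 2$ on $U_{n-1}\setminus U_n$. Then $f$ is constant on each class modulo $q_n$ outside $U_n$. Each class in $U_n$ contains two classes modulo $q_{n+2}$ on which $f$ is constantly $0$ and constantly $1$.

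Since $\bigcap U_n$ has Haar measure zero, some coset $z_0+G$ avoids it. The array $x(g)=f(z_0+g)$ is Toeplitz, and the complement of $\Per_{q_n}(x^0)$ is $S_n-z_0$ modulo $q_n$.

We claim that, for $\rho\le n$ and $t\in\OO$,
\begin{equation}\label{eq:rigid}
S_n+t\subseteq S_n+[-\rho,\rho] \bmod q_n\quad\Longrightarrow\quad t\in S_{2\rho}+[-\rho,\rho]\bmod q_n .
\end{equation}
Indeed, $0\in S_n$ gives $t\equiv s+k$ with $s\in S_n$ and $|k|\le\rho$. By injectivity, the inclusion $S_n+s+k\subseteq S_n+[-\rho,\rho]$ holds in $G$. Comparing the maxima of $\iota$ gives $\iota(s)\le2\rho$. So the components of $s$ in $A_j$ vanish for $j>2\rho$, and $s\in S_{2\rho}$.

\smallskip
\emph{The array reads $G$.} Let $g\in G^{(n)}$. The row of radius $q_{n+2}$ at $v$ shows which integers $k$ satisfy $z_0+v+k\in U_n$. By \eqref{eq:rigid} with $\rho=0$, it determines $v$ modulo $q_n$. If $z_0+v+g\notin U_n$, this determines $x(v+g)$.

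Otherwise $z_0+v+g=s+y$, with a known $s\in S_n$ and $y\equiv0\bmod q_n$. Write $s-g=s'-k$ with $s'\in S_n$ and $k\in\Z$, so that $z_0+v+k=s'+y$. For $j\ge n$, each of the conditions $s+y\in U_j$ and $s'+y\in U_j$ means that $y\in A_{n+1}+\dots+A_j$ modulo $q_j$. Hence $x(v+g)=x(v+k)$. As $k$ takes finitely many values, $x$ reads $g$.

\smallskip
\emph{Endomorphisms.} If $z$ is compatible, then $t=-z$ satisfies the hypothesis of \eqref{eq:rigid} for a fixed $\rho$ and all large $n$. So $-z$ lies in the finite set $S_{2\rho}+[-\rho,\rho]\subseteq G$. The case $\rho=0$ gives $K=\{0\}$, and Lemma \ref{lem:criterion} applies.

\smallskip
\emph{Complexity.} Let $q_n\le m<q_{n+1}$. A word of length $m$ read at positions that avoid $U_{n+1}$ is determined by its position modulo $q_n$. Any other word has one of at most $m\,m_{n+1}$ positions modulo $q_{n+1}$, and this position determines all but at most $m_{n+1}$ of its letters. Hence $p_X(m)\le q_n+m\,m_{n+1}2^{m_{n+1}}\le m\,\omega(m)$.
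\end{proof}

\section{Simulation of commuting automorphisms}\label{sec:sim}

We now encode an array on $\Z^d$ that reads every element by another array, whose alphabet and radius do not depend on those of the first. We begin with a version of the method of \cite{Barrington,BC}.

\begin{lemma}\label{lem:program}
Let $\mathcal S$ and $\mathcal S'$ be finite alphabets. There are a finite alphabet $\mathcal P$ with an initial letter, a map $\mathcal P\to\mathcal S'$, and a finite set of \emph{instructions} with the following properties.
\begin{enumerate}
\item An instruction is a block code of radius one that modifies a \emph{register} $p\in\mathcal P^\Z$, given a \emph{source} $D\in\mathcal S^\Z$. The identity is an instruction, and every instruction is undone by some instruction.
\item For each block code $f\colon\mathcal S^\Z\to\mathcal S'^{\,\Z}$ there is a finite sequence of instructions that, for every $D$, turns the constant initial register into one whose image is $f(D)$.
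\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal S=\mathbb F_2^m$ and $\mathcal S'=\mathbb F_2^{m'}$. Take $\mathcal P=\mathcal S\times{\rm SL}_3(\mathbb F_2)^{m'}$ with initial letter $(0,I,\dots,I)$, and map a letter to the $(1,2)$ entries of its matrices. Let $E_{ij}(\cdot)$ denote the elementary matrices. Besides the identity, the instructions are the following: add $D$ to the first component; shift this component one step in either direction; at every site, multiply one specified matrix by $E_{ij}(b)$, where $b$ is $1$ or a specified bit of the first component.

Let $P$ be a polynomial in the bits of $D$. Call it \emph{computable} if, for each matrix component and all $i\ne j$, some sequence of instructions multiplies this matrix at each site $x$ by $E_{ij}(P(\sigma^xD))$ and changes nothing else, whenever the first component starts at zero. Constants are computable. So is each variable: add $D$, shift, multiply, shift back and add $D$ again. Sums of computable polynomials are computable. So are products, since $[E_{ik}(P),E_{kj}(P')]=E_{ij}(PP')$. Each bit of a block map is a polynomial, and the lemma follows.
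\end{proof}

Fix $d\ge1$, let rows in $\Z^d$ follow the first unit vector, and put
\[
\zeta=(4d^2,1,2,\dots,d-1),\qquad R=4d^3 .
\]
Given multiples $N\le H$ of $8$, set $\ell_1=N$ and $\ell_i=H$ for $i\ge2$. Each $u\in\Z^d$ has a \emph{cell} $w=w(u)\in\Z^d$ and an \emph{offset} $s=s(u)$, defined by $u_i=\ell_iw_i+s_i$ and $-\ell_i/2\le s_i<\ell_i/2$.

\begin{proposition}\label{prop:sim}
For every finite set $O$ there is a finite alphabet $B$, depending only on $d$ and $|O|$, with the following property. Let $a,r\ge1$, let $N$ be large in terms of $a$, and let $H$ be large in terms of $d,|O|,a,r,N$. Suppose we are given:
\begin{itemize}
\item an alphabet $A$ with $|A|\le a$, in which some letters are called \emph{clean};
\item the set $\Omega$ of arrays $\Z^d\to A$ that read the unit vectors and their opposites by given rules of radius $r$;
\item maps $\out\colon A\to O$ and $\beta_i\colon\Z\cap[-\ell_i/2,\ell_i/2)\to O$.
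\end{itemize}
Then there is a map $W\mapsto Y$ from $\Omega$ to $B^{\Z^d}$ such that, uniformly in $W$:
\begin{enumerate}
\item[(Y1)] $Y(u)$ is determined by $s(u)$ and by $W$ on $w(u)+[-H,H]^d$. Conversely, $Y$ on $u+[-H,H]^d$ determines $s(u)$ and $W(w(u))$.
\item[(Y2)] If $W(w(u))$ is clean and $|s(u)|_\infty\le N/8$, then $Y(u)$ is determined by $s(u)$ alone.
\item[(Y3)] For each $i$, $Y(u)$ determines $\beta_i(s_i)$ and whether $s_i=\ell_i/2-1$. It also determines a \emph{display}, which is $\out(W(w(u)))$ or a blank. The display is blank only if $W(w(u))$ is clean and $s_i\neq\ell_i/2-1$ for all $i$.
\item[(Y4)] $Y$ on the tube $u+\{j\zeta:|j|\le R\}+[-R,R]^d$ determines $Y$ on $u+[-R-1,R+1]^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=(x,t)$, call $t=(t_2,\dots,t_d)$ the time, and put $m(t)=(w_2,\dots,w_d)$. Each line of $W$ will be stored during a box of times. Before a new box is entered, its line is computed slowly from a neighbouring one.

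\smallskip
\emph{Sources and registers.} For $m\in\Z^{d-1}$ we encode $W(\cdot,m)$ in a sequence $D_m$ with three components. On the block of $N$ sites where $w_1=j$, they are:
\begin{itemize}
\item a marker at the first site;
\item a binary code of $W(j,m)$ in the first $N/4$ sites, followed by zeros;
\item the symbol $\out(W(j,m))$ at every site, replaced by a blank when $W(j,m)$ is clean and $|s_1|\le N/8$.
\end{itemize}
By the rules defining $\Omega$, the letters $D_{m+\epsilon}(x)$ for $\epsilon\in\{-1,0,1\}^{d-1}$, together with $\out(W(w_1,m))$, are given by a block code of $D_m$. Lemma \ref{lem:program} provides a program computing them. Its alphabet and instructions depend only on $d$ and $|O|$. For given $d,|O|,a,r,N$ only finitely many block codes are needed, so we can give all programs the same length $S$. We require $H\ge8S$.

Put $\Delta_m(t)=|t-Hm|_\infty$ (zero if $d=1$), and call $m$ \emph{active} at time $t$ if $\Delta_m(t)<3H/4$. In that case $m-m(t)\in\{-1,0,1\}^{d-1}$. Let
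\[
h(J)=\max\bigl(0,\;S-\operatorname{dist}(J,[H/4,H/2])\bigr).
\]
The register of $m$ at time $t$ is the result of the first $h(\Delta_m(t))$ instructions, with source $D_m$. It is complete when $H/4\le\Delta_m\le H/2$. It is initial when $\Delta_m\le H/8$ or $\Delta_m\ge5H/8$.

\smallskip
\emph{The array.} The symbol $Y(x,t)$ has three parts.
\begin{enumerate}
\item[(i)] \emph{Tapes.} For every $i$ we record $\beta_i(s_i)$, the sign of $s_i$, and whether $s_i$ is the first or the last value of its range. For $i\ge2$, $\epsilon\in\{-1,0,1\}$ and $J=|s_i-H\epsilon|$, we record how $J$ compares with $H/4$, $H/2$ and $3H/4$, and the instructions leading from stage $h(J)$ to the stages $h(J\pm1)$. For $2\le i<j$ we record whether $H$ divides $t_i\pm t_j$.
\item[(ii)] \emph{Signs.} For $2\le i<j$ we record whether $s_i\pm s_j$ is negative, zero or positive.
\item[(iii)] \emph{Slots.} For each $\epsilon\in\{-1,0,1\}^{d-1}$ we record the letters at $x$ of the source and of the register of $m(t)+\epsilon$ if this index is active, and nothing otherwise.
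\end{enumerate}
The size of the alphabet depends only on $d$ and $|O|$, and (Y1) is clear. In the situation of (Y2), only $m(t)$ is active, its register is initial, and its source carries no information at $x$. For (Y3), take the display from the register of $m(t)$ if $\Delta_{m(t)}(t)\ge H/4$, and from the third component of its source otherwise.

\smallskip
\emph{One step in time.} Let $t'$ differ from $t$ by $\pm1$ in the coordinate $i$. We claim that $Y(x,t')$ is determined by its tapes and by $Y$ at $(x-1,t)$, $(x,t)$ and $(x+1,t)$.

The tapes give $m(t')-m(t)$, hence the renaming of the slots. The sign of $s_j\pm s_k$ is given by the tapes and by the number
\[
\lfloor(s_j\pm s_k)/H\rfloor=\lfloor(t_j\pm t_k)/H\rfloor-w_j\mp w_k\in\{-1,0\}.
\]
The change of this number is read on the tapes, so the signs at $t'$ are known. At both times, tapes and signs allow us to compare the numbers $|s_j-H\epsilon_j|$ with one another. They therefore show which indices $m$ are active, and which coordinates attain the maximum defining $\Delta_m$.

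Suppose that $m$ is active at both times. Then $\Delta_m$ changes exactly when the coordinate $i$ attains the maximum at both times, and in that case the instruction to apply is on the tape of $t_i$. Suppose next that $m$ is active at $t'$ only. Then $|t_i-Hm_i|=3H/4$, so $H/4\le\Delta_{m(t)}(t)\le H/2$ and $|m-m(t)|_\infty\le1$. The register of $m(t)$ is complete and shows $D_m(x)$, while the new register of $m$ is initial. An index that becomes inactive is erased. This proves the claim.

\smallskip
\emph{Proof of (Y4).} Each tape is a function of one of the linear forms $x$, $t_i$, $t_i\pm t_j$. On $\zeta$ these forms take nonzero values of modulus at most $R$. So each form takes on the tube all the values it takes on $u+[-R-1,R+1]^d$, and the tapes are known on this cube. Using $|j|\le4d^2$, we see that the tube also contains the row of radius $4dR\ge d(R+1)$ at $u$. Every time in the cube is reached in at most $(d-1)(R+1)$ steps, and each step costs one site at both ends of the row.
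\end{proof}

\section{Realization of countable subgroups of odometers}\label{sec:main}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Let $\OO$ be an infinite odometer, let $G$ be a countable subgroup of $\OO$ containing $1$, and let $h\in[0,\infty)$. There is a Toeplitz subshift $(X,\sigma)$ with odometer $\OO$ and entropy $h$ such that $\End(X,\sigma)=\Aut(X,\sigma)=G$.
\end{theorem}

We build one array for each level $n$, on a group $G_n$ that becomes sparser as $n$ grows. The array of level $n$ simulates that of level $n+1$ on a grid that is almost, but not exactly, aligned with $G_n$. To correct the discrepancy it needs real lifts of certain characters, and these are supplied by level $n+1$. The alphabets and radii will be bounded in advance, independently of the sizes of the grids.

\subsection{Lattices and characters}
Fix a maximal $\Z$-independent family $b_1=1,b_2,\dots$ in $G$, finite or infinite, and let $L$ be the group it generates. Put $E=L\otimes\R$ and $T=G/L$, a torsion group. The map $g\mapsto(g+L,g\otimes1)$ embeds $G$ in $T\oplus E$, with $G\cap E=L$ and $G+E=T\oplus E$.

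Let $d_n=\min(n,\operatorname{rank}G)$, let $E_n$ be the real span of $b_1,\dots,b_{d_n}$, and put $\GG_n=G+E_n$. The cosets of $E_n$ in $\GG_n$ are called \emph{leaves}. Choose finite groups $\{0\}=T_0\subseteq T_1\subseteq\cdots$ with union $T$ and $T_n\subseteq\GG_n$.

A \emph{character} of a subgroup of $T\oplus E$ is a homomorphism to $\R/\Z$ that vanishes on some $V(q)$. For characters of $\GG_n$ we also require that the restriction to $E_n$ be a linear form modulo $1$, called the \emph{slope}. A \emph{lift} of a homomorphism $\chi$ is any real function congruent to $\chi$ modulo $1$. We write $\{\cdot\}$ for the fractional part and $\|\cdot\|$ for the distance to $\Z$.

\begin{lemma}\label{lem:dense}
The slopes of the characters of $\GG_n$ that vanish on $T_n$ are dense in $E_n^*$.
\end{lemma}

\begin{proof}
Since $\GG_n=V(q)+E_n$, every linear form that is integral on the lattice $V(q)\cap E_n$ is a slope. As $q$ varies, these forms make up a subgroup of $E_n^*$ whose annihilator is $\bigcap_qV(q)\cap E_n=\{0\}$. This subgroup is therefore dense, and it stays dense after multiplication by $|T_n|$.
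\end{proof}

We now define the groups $G_n$, starting from $G_1=G$ with $e_1=1$. Each $G_n$ will contain $T_{n-1}$ and some $V(q)$, and satisfy $G_n+E_n=\GG_n$. Moreover $L_n=G_n\cap E_n$ will be a lattice in $E_n$ with a chosen basis $e_1,\dots,e_{d_n}$. We write $|\cdot|_n$ for the supremum norm in this basis, and rows in $G_n$ follow $e_1$. When discussing level $n$ we put $d=d_n$, and $C$ denotes positive constants that depend only on $d$.

Let $N_n\le H_n$ be multiples of $8$, to be fixed later, and let $\ell_i$ be the corresponding sides, as in Section \ref{sec:sim}. Define a basis $(\delta_i^0)$ of $E_n$ by $e_1=\sum_i\zeta_i\delta^0_i$ and $e_i=\delta_i^0$ for $i\ge2$. By Lemma \ref{lem:dense} there are characters $\pi_1,\dots,\pi_d$ of $\GG_n$, vanishing on $T_n$, whose slopes are dual to a basis $\gamma_i=\ell_i\delta_i$ with $\delta_i$ as close to $\delta^0_i$ as we wish. We take them close enough for the supremum norm in the basis $(\delta_i)$ to be equivalent to $|\cdot|_n$ with constants $C$. We also require that, in these coordinates,
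\begin{equation}\label{eq:close}
|e_1-\zeta|_\infty\le1/r_n ,
\end{equation}
where $r_n$ is an integer, depending only on $d$, that is specified in Proposition \ref{prop:step}. Put
\[
G_{n+1}=\bigcap_i\ker\pi_i,\qquad G^\sharp=G_{n+1}+\sum_i\Z\delta_i .
\]
The group $G_{n+1}$ contains $T_n$ and meets each leaf in a coset of $\sum_i\Z\gamma_i$. It follows that $L_{n+1}$ is a lattice with a basis that begins with $\gamma_1,\dots,\gamma_d$, and we choose such a basis. Then
\begin{equation}\label{eq:contract}
|u|_{n+1}\le C|u|_n/N_n\qquad(u\in E_n).
\end{equation}
Every $u\in G^\sharp$ is uniquely of the form $w(u)+\sum_is_i(u)\delta_i$, with $w(u)\in G_{n+1}$ and $-\ell_i/2\le s_i<\ell_i/2$. Cubes and tubes in $G^\sharp$ refer to the basis $(\delta_i)$.

\smallskip
\noindent\emph{Test characters.} These will recognize the points close to a subgroup $V(\bar q_n)$, where $\bar q_n$ is an admissible integer with $V(\bar q_n)\subseteq G_{n+1}$. For $\eta\in E_n^*$ put $|\eta|=\max_i|\eta(\gamma_i)|$. By Hermite's reduction theorem \cite{Cassels}, the lattice
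\[
\Lambda=(V(\bar q_n)+T_n)\cap E_n
\]
has a basis $(\lambda_j)$ whose dual basis $(\eta_j)$ satisfies $|\lambda_j|_{n+1}|\eta_j|\le C$. Along a scale these lattices decrease to $\{0\}$, so we take $\bar q_n$ divisible enough that $|\eta_j|\le1$. We view $\eta_j$ as a character of $\GG_n$ vanishing on $V(\bar q_n)+T_n$.

Let $Q_j=\lceil1/|\eta_j|\rceil$, so that $1\le Q_j|\eta_j|\le2$. By Lemma \ref{lem:dense}, choose a character $\chi_j$ vanishing on $T_n$ whose slope $\xi_j$ satisfies $|Q_j\xi_j-4\gamma_1^*|\le1$, where $\gamma_1^*$ is the first coordinate form. The \emph{test characters} are $\chi_j$ and $\chi_j+\eta_j$, and their \emph{modulus} is $Q_j$. A test character of modulus $Q$ and slope $\xi$ satisfies
\begin{equation}\label{eq:timelike}
Q\xi(\gamma_1)\ge1,\qquad |Q\xi|\le7 .
\end{equation}
Suppose that $\|\chi(w)\|\le1/Q$ for every test character $\chi$, of modulus $Q$. Then $\|\eta_j(w)\|\le2|\eta_j|$ for all $j$. Writing $w\in V(\bar q_n)+E_n$ and expanding in the basis $(\lambda_j)$, we get
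\begin{equation}\label{eq:test}
w\in V(\bar q_n)+T_n+\{u\in E_n:|u|_{n+1}\le C_n\},
\end{equation}
where $C_n$ depends only on $d_n$.

\subsection{States}
Let $\mu\colon T\oplus E\to\R$ be a homomorphism, linear on $E$, with $\mu(1)>0$, and put $\mu_n=2^{1-n}\mu$. It will only serve to create entropy. Below, $a_n,c_n,r_n$ are positive integers and $M_n=20c_{n+1}|T_n|$.

We define lists $\mathcal C_n$ of characters of $G_n$ that vanish on $T_{n-1}$, starting with the empty list $\mathcal C_1$. Given $\mathcal C_n$, let $\mathcal D_n$ be the following list of characters of $\GG_n$:
\begin{enumerate}
\item[(a)] the extension of each $\chi\in\mathcal C_n$ whose slope has values in $[0,1)$ on the $e_i$;
\item[(b)] the characters $\kappa_1,\dots,\kappa_d$ that vanish on $G_n$ and whose slopes are dual to $e_1,\dots,e_d$;
\item[(c)] the character $\psi$ that vanishes on $G_n$ and for which the slope of $\mu_n+\psi$ has values in $[0,1)$ on the $e_i$;
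\item[(d)] the $2d$ test characters, each multiplied by its modulus;
\item[(e)] one more character $\nu_n$, to be chosen later.
\end{enumerate}
The list $\mathcal C_{n+1}$ consists of the restrictions to $G_{n+1}$ of the $M_n\chi$, for $\chi\in\mathcal D_n$. They vanish on $T_n$. The lengths $k_n$ of these lists satisfy $k_{n+1}=k_n+3d_n+2$, so they are known in advance.

A \emph{state of level $n$} consists of an array $W\colon G_n\to\{1,\dots,a_n\}$, a lift $\theta_\chi\colon G_n\to[-c_n,c_n]$ of each $\chi\in\mathcal C_n$, and a lift $\varphi\colon G_n\to\R$ of $\mu_n \bmod 1$, such that:
\begin{enumerate}
\item[(S1)] $W$, with the functions $\theta_\chi$ and $\varphi$, reads each $\pm e_i$ with radius $r_n$;
\item[(S2)] $|\varphi(v+l+\tau)-\varphi(v)|\le c_n$ for all $v\in G_n$, $\tau\in T_{n-1}$ and $l\in L_n$ with $|l|_n\le c_n$.
\end{enumerate}
We say that $\lambda$ is a \emph{period} of the state on a set $S$, with \emph{jump} $\beta$, if for all $v\in S$ we have $W(v+\lambda)=W(v)$, $\theta_\chi(v+\lambda)=\theta_\chi(v)$ for each $\chi$, and $\varphi(v+\lambda)=\varphi(v)+\beta$.

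\begin{lemma}\label{lem:exist}
If $c_n\ge d+1$ and $a_n\ge2^{d(k_n+1)}$, then states of level $n$ exist.
\end{lemma}

\begin{proof}
The forms $f_1=e_1^*$ and $f_i=e_1^*+e_i^*$, $i\ge2$, are a basis of the lattice dual to $L_n$. So each homomorphism $\chi$ to be lifted equals $\sum_i y_if_i$ modulo $1$ on $L_n$, for some reals $y_i$. Choose a point $v_0$ in each coset of $L_n$ and take the lift $\{\chi(v_0)\}+\sum_i\{y_if_i(l)\}$ at $v_0+l$. Let $W(v_0+l)$ list the numbers $\{y_i(f_i(l)+1)\}-\{y_if_i(l)\}$, each of which has at most two possible values. Since $f_i(e_1)=1$ and $|f_i(e_j)|\le1$, (S1) holds with radius $1$. The lifts take values in $[0,d+1]$, which gives (S2).
\end{proof}

\subsection{From one level to the level below}

\begin{proposition}\label{prop:step}
There are integers $a_n,c_n,r_n$, depending only on the sequences $(d_n)$ and $(|T_n|)$ and satisfying the bounds of Lemma \ref{lem:exist}, with the following property. Let $N_n$ be large in terms of these integers, and let $H_n$ be large in terms of them and of $N_n$. Then every state $(W',\theta',\varphi')$ of level $n+1$ produces, by one of finitely many procedures, a state $(W,\theta,\varphi)$ of level $n$ and a map $v\mapsto\hat v$ from $G_n$ to $G_{n+1}$, with $\hat v-v\in E_n$ and $|\hat v-v|_{n+1}\le1$, such that the following hold.
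\begin{enumerate}
\item[(P1)] The new state at $v$ is computed from the old one on
\[
S(v)=G_{n+1}\cap\bigl(v+T_n+\{u\in E_n:|u|_{n+1}\le D_n\}\bigr),
\]
where $D_n$ depends only on $H_n$ and $c_{n+1}$. The value $\varphi(v)$ is within $C$ of twice a convex combination of values of $\varphi'$ on $S(v)$. Suppose that $\lambda\in G_n\cap G_{n+1}$ is killed by $\mathcal D_n$ and by the test characters. If $\lambda$ is a period on $S(v)$ with jump $\beta$, then it is a period at $v$ with jump $2\beta$.
\item[(P2)] Suppose that $\lambda\in G_n\cap G_{n+1}$ is killed by the test characters and by those of types {\rm(a)}, {\rm(b)} and {\rm(c)}. Then $\lambda$ is a period of the new state on $T_{n-1}+\{l\in L_n:|l|_n\le N_n/C\}$.
\item[(P3)] The row of $W'$ of radius $r$ at $\hat v$ is determined by a row of $W$ at $v$, whose radius depends only on $r$, $d$ and $H_n$. The letter $W(v)$ determines a signal, which is either a point within $1/20$ of $\nu_n(\hat v)$ or a blank. If it is blank, then $\hat v$ satisfies \eqref{eq:test}.
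\item[(P4)] Let $g\in G_n$ and $g'\in G_{n+1}$ with $g-g'\in E_n$. If $g'\in T_n+E_n$, or if the old state reads $g'$, then the new state reads $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $M=M_n$ and $c=c_{n+1}$. A quantity is \emph{bounded in advance} if it has a bound in terms of the integers $a_j,c_j,r_j,d_j,|T_j|$ alone. The order in which these integers are chosen is checked at the end of Step 3.

\smallskip
\emph{Step 1: counters.} If $\theta$ is a lift of $Q\chi$, the \emph{counter} of $\chi$ modulo $Q$ is $\ct_\chi=Q\chi-\theta\in\Z/Q\Z$, where $Q\chi$ is read in $\R/Q\Z$. Its increments are determined by those of $\theta$, and $\|\chi-\ct_\chi/Q\|\le|\theta|/Q$.

For $\chi\in\mathcal D_n$, the lift $\theta'_{M\chi}$ gives a counter modulo $M$, which we represent in $(-M/2,M/2]$. Put
\[
\theta^+_\chi=(\ct_\chi+\theta'_{M\chi})/M .
\]
This is a lift of $\chi$ on $G_{n+1}$ with $|\theta^+_\chi|\le\frac12+\frac1{20}<1$. In particular,
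\begin{equation}\label{eq:exact}
\chi(w)=0\ \Longrightarrow\ \theta_\chi^+(w)=0 .
\end{equation}

Let $\bar\varphi(w)$ be the mean of $\varphi'$ over $w+T_n+\{\sum_il_i\gamma_i:0\le l_i<c\}$, with integers $l_i$. Put
\[
\varphi^+(w)=2\varphi'(w)+\lfloor2\bar\varphi(w)-2\varphi'(w)\rfloor+\theta^+_\psi(w).
\]
This is a lift of $\mu_n+\psi$, within $2$ of $2\bar\varphi$. The function $\varphi^+-\theta_\psi^+$ is $T_n$-invariant, being the largest number at most $2\bar\varphi$ that is congruent to $\mu_n$. By (S2), the increments of $\bar\varphi$ along $\gamma_i$ are at most $1$ in modulus. So those of $\varphi^+$ are at most $6$ along $\gamma_i$ and at most $4$ along $T_n$.

A test character $\chi$ of modulus $Q$ has a counter modulo $Q$, formed with $\theta^+_{Q\chi}$. As $Q$ is not bounded in advance, we only keep its \emph{truncation}: its value if this lies in $[-8,8]$ modulo $Q$, and a blank otherwise. Call $w$ \emph{clean} if all test counters vanish at $w$. A clean point satisfies \eqref{eq:test}. By \eqref{eq:exact}, a point killed by all test characters is clean.

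Let $W^+(w)$ be the list of the following data:
\begin{itemize}
\item for $\tau\in T_n$, the letter $W'(w+\tau)$ and the increments of the $\theta'$ and of $\varphi'$ from $w$ to $w+\tau$;
\item the counters modulo $M$ and the truncated test counters at $w$;
\item the increments of the $\theta_\chi^+$ and of $\varphi^+$ from $w$ to each $w+\gamma_i$.
\end{itemize}
Each of these increments is bounded and lies in a fixed class modulo $1$. So the alphabet of $W^+$ is bounded in advance.

We claim that $W^+$, with the functions $\theta_\chi^+$ and $\varphi^+$, reads each $\pm\gamma_i$ with a radius bounded in advance. For everything except the truncated counters, this follows from (S1) and the formulas above. Along $\gamma_i$, a test counter changes by the integer $Q\xi(\gamma_i)-(\theta^+_{Q\chi}(w+\gamma_i)-\theta^+_{Q\chi}(w))$, which is known. By \eqref{eq:timelike} this integer has modulus at most $8$, and $j$ consecutive changes along $\gamma_1$ add up to more than $j-2$. If the truncation at $w\pm\gamma_i$ is not blank, the counter at $w$ lies in $[-16,16]$. Then the truncation is not blank at one of the sites $w+j\gamma_1$ with $|j|\le18$. From any such site we recover the counters at $w$ and at $w\pm\gamma_i$ exactly. If there is no such site, the truncation at $w\pm\gamma_i$ is blank. This proves the claim.

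The same estimates show that a row of radius $Q+2$ always contains a site that is not blank, so long rows determine the test counters exactly. It follows that, with some radius,
\begin{equation}\label{eq:plusreads}
W^+\text{ reads every element of }T_n\text{ and every element read by the old state.}
\end{equation}
For $\tau\in T_n$, one uses that translation by $\tau$ permutes the letters $W'(w+\tau')$.

\smallskip
\emph{Step 2: simulation.} Consider the functions $\theta^+_\chi$, for $\chi$ of type (a) or (b), and $\varphi^+$. Each is a lift of a homomorphism of $\GG_n$ whose slope $\xi$ has values in $[0,1]$ on the $e_i$. We extend each of them, say $\theta^+$, to a lift on $G^\sharp$ by
\[
\theta^\sharp(u)=\theta^+(w(u))+\sum_i\{\xi(\delta_i)s_i(u)\}.
\]
Apply Proposition \ref{prop:sim} to $W^+$ on all leaves, with the following data. The map $\out$ gives $\ct_{\nu_n}$ and the increments of these functions along the $\gamma_i$. The map $\beta_i(s)$ lists the numbers $\{\xi(\delta_i)(s+1)\}-\{\xi(\delta_i)s\}$. The size of $O$ depends only on $d$, $k_n$ and $M$.

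We obtain an array $Y$ on $G^\sharp$. By (Y3), $Y(u)$ determines every increment $\theta^\sharp(u+\delta_i)-\theta^\sharp(u)$. Indeed, inside a cell this increment is given by $\beta_i$. Between two cells it is the displayed increment of $\theta^+$ plus a constant.

\smallskip
\emph{Step 3: deformation.} The point
\[
\Psi(u)=u-\sum_i\theta^\sharp_{\kappa_i}(u)\,e_i
\]
is killed by all the $\kappa_i$, so it belongs to $G_n$. We have $|\Psi(u)-u|_n\le d+1$, and $Y$ determines the increments of $\Psi$. Hence there is a constant $C'$, depending only on $d$, such that for each $v\in G_n$ the finite set
\[
\{u\in G^\sharp\cap(v+E_n):|\Psi(u)-v|_n\le C'\}
\]
is nonempty. Let $\Phi(v)$ be its first element in the lexicographic order of the basis $(\delta_i)$. Then $|\Phi(v)-v|_n\le C$. For a large $R'$, depending only on $d$, define
\begin{gather*}
W(v)=\bigl(\Psi(\Phi(v))-v,\ \text{the pattern of $Y$ on }\Phi(v)+[-R',R']^d\bigr),\\
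\theta(v)=\theta^\sharp(\Phi(v))+\xi(v-\Phi(v)),\qquad \hat v=w(\Phi(v)).
\end{gather*}
The formula for $\theta$ is used for the characters of type (a) and for $\varphi$. It gives lifts of the $\chi\in\mathcal C_n$ that are bounded by $C$, and a lift $\varphi$ of $\mu_n$ with $|\varphi(v)-\varphi^+(\hat v)|\le C$. For large $N_n$, \eqref{eq:contract} gives $|\hat v-v|_{n+1}\le1$.

Since $Y$ determines the increments of $\Psi$ and of the $\theta^\sharp$, we have the following.
\begin{enumerate}
\item[$(*)$] Let $u\in G^\sharp$ and $v\in G_n$ lie in the same leaf. The vector $\Psi(u)-v$ and the pattern of $Y$ on the cube of radius $C(1+|\Psi(u)-v|_n)$ about $u$ determine $\Phi(v)-u$ and $\theta(v)-\theta^\sharp(u)-\xi(v-u)$. With a radius larger by $R'$, they determine $W(v)$.
\end{enumerate}
We take $R'$ so large that $W(v)$ determines each $\Phi(v\pm e_i)-\Phi(v)$, and that the cubes of radius $R'$ about the points $\Phi(v)$ cover $G^\sharp$.

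Let us check (S1). The row of radius $r_n$ at $v$ determines the vectors $\Phi(v+je_1)-\Phi(v)$ for $|j|\le r_n$. By \eqref{eq:close} they are within $C$ of $j\zeta$. So if $R'\ge R+C$, the row determines $Y$ on
\[
\Phi(v)+\{j\zeta:|j|\le r_n\}+[-R,R]^d .
\]
By (Y4), we can increase the thickness of such a tube by one at the cost of reducing the range of $j$ by $R$. Taking $r_n=jR$ with $j$ large in terms of $d$, we recover $Y$ on a cube about $\Phi(v)$ large enough to apply $(*)$ to $v$ and to each $v\pm e_i$. This gives (S1).

For (S2), let $v'=v+l+\tau$. If $N_n$ is large in terms of $c_n$, then $\hat v'-\hat v-\tau$ is a combination of the $\gamma_i$ with coefficients in $\{-1,0,1\}$. Hence $|\varphi(v')-\varphi(v)|\le6d+4+C$, and a constant $c_n$ depending only on $d$ suffices.

Thus $c_n$ and $r_n$ depend only on $d_n$. They fix the $M_n$, and then $a_n$ depends only on $d_n$, $k_n$ and $M_n$. Only after this do we use the bounds on $W^+$, to choose $N_n$ and $H_n$. The procedure depends on the old state only through the rules obeyed by $W^+$, for which there are finitely many possibilities.

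\smallskip
\emph{Step 4: the four properties.} Property (P1) follows from the formulas and (Y1). All the operations commute with the translation by $\lambda$, and adding $\beta$ to $\varphi'$ adds $2\beta$ to $\varphi^+$.

For (P2), let $w=\tau+\lambda$ with $\tau\in T_{n-1}$. The characters listed in (P2) vanish on $T_{n-1}$, hence at $w$. So $w$ is clean. By \eqref{eq:exact}, the lifts of types (a), (b) and (c) vanish at $w$. Therefore $\Psi(w)=w$ and $\varphi^+(w)=\varphi^+(\lambda)$. By (Y2), the pattern of $Y$ on the cube of radius $N_n/8$ about $w$ is a fixed one. By $(*)$, for $|l|_n\le N_n/C$, the quantities $W(w+l)$, $\theta_\chi(w+l)$ and $\varphi(w+l)-\varphi^+(\lambda)$ depend only on $l$. Comparing with $\lambda=0$ gives (P2).

By (S1), long rows at $v$ determine $W$ on any prescribed ball of $v+L_n$, and hence $Y$ on any prescribed cube about $\Phi(v)$. With (Y1) this gives the first part of (P3). The signal is $\ct_{\nu_n}(\hat v)/M$, read from the display of $Y(\Phi(v))$, or a blank if the display is blank. In the latter case $\hat v$ is clean.

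For (P4), note that $G_{n+1}\cap(T_n+E_n)=T_n+\sum_i\Z\gamma_i$. So in both cases $W^+$ reads $g'$, by \eqref{eq:plusreads}. Let $u=\Phi(v)$. As we have just seen, a long row at $v$ determines $s(u)$ and $W^+$ on a large box about $\hat v$. It therefore determines $W^+$ on a prescribed box about $\hat v+g'$, and the increments of the $\theta^+$ and of $\varphi^+$ from $\hat v$ to $\hat v+g'$. Since $s(u+g')=s(u)$, this gives $Y$ on a prescribed cube about $u+g'$, and all the increments $\theta^\sharp(u+g')-\theta^\sharp(u)$. In particular we know the bounded vector
\[
\Psi(u+g')-(v+g)=(\Psi(u)-v)+(g'-g)-\sum_i\bigl(\theta^\sharp_{\kappa_i}(u+g')-\theta^\sharp_{\kappa_i}(u)\bigr)e_i .
\]
Applying $(*)$ to the pairs $(u,v)$ and $(u+g',v+g)$ yields $W(v+g)$ and the increments of the $\theta_\chi$ and of $\varphi$ along $g$.
\end{proof}

\subsection{The limit array}

\begin{proposition}\label{prop:limit}
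There is a sequence of integers $(R_n)$ with the following property. For every $\mu$ as above and every sequence $(q_n^0)$ of admissible integers, there are an array $W$ on $G$, a function $F\colon G\to\Z$ and a scale $(q_n)$ with $q_n^0$ dividing $q_n$, such that:
\begin{enumerate}
\item $W$, with the function $F$, reads every element of $G$.
\item $W$ is Toeplitz and $[-R_n-n,R_n+n]\subseteq\Per_{q_n}(W^0)$. For each $v\in G$ and all large $n$, $F$ is constant modulo $2^{n-1}$ on $v+V(q_n)$.
\item If $z\in\OO$ and $z+[-R_n,R_n]\subseteq\Per_{q_n}(W^0)$ for all large $n$, then $z\in G$.
\item $F(v+k)-F(v)=\mu(1)k+o(|k|)$ uniformly in $v\in G$, and the orbit closure of $W^0$ has zero entropy.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The sizes.} Given states $W_1,W_2,\dots$, each produced by the next, put $v_1(a)=a$ for $a\in\Z$ and $v_{j+1}(a)=\widehat{v_j(a)}$. By (P3), $W_n(v_n(a))$ is determined by a row of $W_1$ at $a$, of a radius $R_n$ that depends only on the sizes chosen at the levels below $n$. The same holds for $D'_n=D_1+\dots+D_{n-1}$.

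We choose $N_n$ and then $H_n$ inductively, as Proposition \ref{prop:step} requires. We take $N_n$ so large that the factor in \eqref{eq:contract} is at most $1/2$, and that the radius in (P2) is at least $D'_n+R_n+n$. By \eqref{eq:contract} we can also ensure that $\varepsilon_n=|1|_n$ satisfies
\begin{equation}\label{eq:eps}
2^n\,|T_{n-1}|\,d_nr_n(\log a_n)\,\varepsilon_n\longrightarrow0 .
\end{equation}
None of these choices involves the characters, $\mu$ or $(q_n^0)$. We have $|v_n(a)-a|_n\le2$. By (P1), the state of level $1$ at $v$ is computed from the state of level $n$ on
\[
S_n(v)=G_n\cap\bigl(v+T_{n-1}+\{u\in E_n:|u|_n\le D'_n\}\bigr).
\]

\smallskip
\emph{The characters.} Next we fix all the groups $G_n$. With $C_n$ from \eqref{eq:test}, the sets
\[
K_n=G\cap\bigl(T_n+\{u\in E_n:|u|_{n+1}\le C_n+2\}\bigr)
\]
are finite. For $n=1,2,\dots$ we now make three choices, in this order.
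\begin{itemize}
\item We choose $\bar q_n$, a multiple of $p_n$ and of $q_{n-1}$ (with $q_0=1$), so that reduction modulo $\bar q_n$ is injective on $K_n\cup K_{n+1}$. We then choose the test characters of level $n$.
\item We choose an admissible multiple $q_n$ of $\bar q_n$ and $q_n^0$, so that $V(q_n)\subseteq G_1\cap\dots\cap G_{n+1}$ and $V(q_n)$ is killed by all characters introduced so far. These are the test characters and the lists $\mathcal D_j$ of the levels $j\le n$, with the exception of $\nu_n$.
\item By Lemma \ref{lem:dense} we choose $\nu_n$ whose slope is not an integer at $q_n\in E_n$, and is at most $1/100$ in modulus on $\{u\in E_n:|u|_{n+1}\le2\}$.
\end{itemize}

\smallskip
\emph{The limit.} For each $m$, take a state of level $m$ (Lemma \ref{lem:exist}) and descend to level $1$. At every level subtract an integer from $\varphi$ so that $\varphi(0)=0$. Fix $n$ and $v\in G_n$. As $m$ varies, $W_n(v)$ and the lifts $\theta_\chi(v)$ take finitely many values. So does $\varphi_n(v)$. To see this, choose $j>n$ with $v\in T_{j-1}+E_j$, and use (P1) and (S2) at level $j$ to bound $\varphi_n(v)-\varphi_n(0)$.

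Along a diagonal subsequence, all these values and the procedures used at every level stabilize. We obtain states of all levels, each produced by the next, up to an additive integer in $\varphi_n$. Put $W=W_1$ and $F=\mu-\varphi_1$.

\smallskip
\emph{Proof of (1).} Let $g_1=g\in G$ and choose $g_{j+1}\in G_{j+1}\cap(g_j+E_j)$. For large $m$ we have $g\in T_m+E_m$, and so $g_{m+1}\in T_m+E_m$. By (P4), the state of level $j$ reads $g_j$ for $j=m,m-1,\dots,1$.

\smallskip
\emph{Proof of (2).} Let $v\in G\cap(T_{n-1}+\{u\in E_n:|u|_n\le R_n+n\})$. This covers the integers in $[-R_n-n,R_n+n]$, and any given $v\in G$ once $n$ is large. By (P2), each $\lambda\in V(q_n)$ is a period of level $n$ on $S_n(v)$, with a jump $\beta\equiv\mu_n(\lambda)\bmod1$. By (P1), it is a period of level $1$ at $v$, with jump $2^{n-1}\beta$. Hence $W(v+\lambda)=W(v)$ and
\[
F(v+\lambda)-F(v)=2^{n-1}(\mu_n(\lambda)-\beta)\in2^{n-1}\Z .
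\]

\smallskip
\emph{Proof of (3).} Let $a$ be an integer with $a+[-R_n,R_n]\subseteq\Per_{q_n}(W^0)$. Then the signal of $W_n(v_n(a+\lambda))$ is the same for all $\lambda\in q_n\Z$. If it were not blank, (P3) and the choice of $\nu_n$ would give
\[
\|\nu_n(\lambda)\|\le\tfrac2{20}+\tfrac2{100}<\tfrac13\qquad\text{for all }\lambda\in q_n\Z .
\]
This is impossible, because $\nu_n(q_n\Z)$ is a nontrivial subgroup of $\R/\Z$. So the signal is blank, and $v_{n+1}(a)$ satisfies \eqref{eq:test}. Therefore $a\in K_n+V(\bar q_n)$.

If $z$ is as in (3), then for all large $n$ there is $g_n\in K_n$ with $z\equiv g_n\bmod\bar q_n$. Since $g_{n+1}\equiv g_n\bmod\bar q_n$, injectivity gives $g_{n+1}=g_n$. As $(\bar q_n)$ is a scale, $z$ equals this common value and lies in $G$.

\smallskip
\emph{Proof of (4).} Here $O_n(1)$ denotes quantities bounded in terms of $n$. By (P1), $\varphi_1(v)$ is within $O_n(1)$ of $2^{n-1}$ times a convex combination of values of $\varphi_n$ on $S_n(v)$. A point of $S_n(v)$ and a point of $S_n(v+k)$ differ by $\tau+l$, with $\tau\in T_{n-1}$, $l\in L_n$ and $|l|_n\le\varepsilon_n|k|+2D'_n$. So (S2) gives
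\[
|\varphi_1(v+k)-\varphi_1(v)|\le2^{n-1}\varepsilon_n|k|+O_n(1).
\]
With \eqref{eq:eps}, this proves the first assertion.

Fix an integer $a_0$ and let $a=a_0+\lambda$ with $\lambda\in q_n\Z$. The sets $S_n(a+j)$, for $0\le j<k$, lie in
\[
v+T_{n-1}+\{l\in L_n:|l|_n\le\varepsilon_nk+O_n(1)\},\qquad v=v_n(a_0)+\lambda .
\]
By (S1), the state of level $n$ on this set is determined, up to a constant in $\varphi_n$, by two kinds of data. The first are the rows of radius $d_nr_n\varepsilon_nk+O_n(1)$ at the points $v+\tau$, $\tau\in T_{n-1}$. The second are the numbers $\theta_\chi(v+\tau)$ and $\varphi_n(v+\tau)-\varphi_n(v)$, which have $O_n(1)$ possible values. By (P1), these data determine $W$ on $[a,a+k)$. Summing over the $q_n$ classes of $a_0$, we see that the entropy is at most $2|T_{n-1}|d_nr_n\varepsilon_n\log a_n$. This tends to zero by \eqref{eq:eps}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
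We first build a Toeplitz array $x'$ that reads $G$ and whose row has entropy $h$. If $h=0$, we take an array given by Proposition \ref{prop:limit}.

Let $h>0$. There is a Toeplitz sequence $y$ of some entropy $h_0>0$ in which every position is periodic with a period that is a power of $2$; see \cite[Theorem 5.1]{DDMP2}. Apply Proposition \ref{prop:limit} with $\mu(1)=h/h_0$. By (1), the increments $|F(v+1)-F(v)|$ have a bound $J$. Put
\[
x'(v)=\bigl(W(v),\,(y_{F(v)+j})_{|j|\le J}\bigr).
\]
By (2), $x'$ is Toeplitz. By (1) and (4), a long row of $x'$ at $v$ determines $y$ on any prescribed interval about $F(v)$. It also determines $F(v+g)-F(v)$, which takes finitely many values. So $x'$ reads every $g\in G$.

A word of length $k$ of $(x')^0$ is determined by a word of $W^0$ of length $k+O(1)$ and a word of $y$ of length $\mu(1)k+o(k)$. Conversely, every integer is within $J$ of $F(\Z)$. So every word of $y$ of a suitable length $\mu(1)k-o(k)$ is determined by a word of $(x')^0$ of length $k$ and a bounded offset. As $W^0$ has zero entropy, the entropy of $(x')^0$ is $\mu(1)h_0=h$.

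Now choose admissible integers $q_n^0$ with $[-R_n-n,R_n+n]\subseteq\Per_{q_n^0}((x')^0)$. Apply Proposition \ref{prop:limit} again, with this sequence, to obtain an array $\widetilde W$ and a scale $(q_n)$. For an admissible $p$, consider
\[
x(v)=\bigl(x'(v),\,\widetilde W(v),\,v\bmod p\bigr).
\]
This array is Toeplitz, it reads every element of $G$, and $x^0$ has entropy $h$. For all large $n$ we have $[-R_n-n,R_n+n]\subseteq\Per_{q_n}(x^0)$. So a compatible element $z$ satisfies
\[
z+[-R_n,R_n]\subseteq\Per_{q_n}(x^0)\subseteq\Per_{q_n}(\widetilde W^0)
\]
for all large $n$, and $z\in G$ by (3).

By Lemma \ref{lem:criterion}, the group $K$ obtained for $p=1$ is finite. Choose $p$ with $K\cap V(p)=\{0\}$. For this $p$ the corresponding group is trivial, and the orbit closure of $x^0$ realizes $G$. \qed

\subsection{The abstract groups}

\begin{corollary}\label{cor:abstract}
An infinite group $\Gamma$ is isomorphic to the automorphism group of a Toeplitz subshift if and only if it is countable and abelian, and has an element $s$ and a decreasing sequence of finite-index subgroups $V_n$, with trivial intersection, such that $s$ generates every $\Gamma/V_n$. In that case the subshift can be taken coalescent and of any prescribed entropy.
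\end{corollary}

\begin{proof}
If $\Gamma=\Aut(X,\sigma)$, embed it in the odometer of $X$ and take $s=\sigma$ and $V_n=V(p_n)$. Conversely, $\Gamma$ embeds in the infinite odometer $\varprojlim\Gamma/V_n$ with $s$ sent to $1$, and Theorem \ref{thm:main} applies.
\end{proof}

The $2$-adic integers have infinite rank. So the direct sum of countably many copies of $\Z$ is the full automorphism group of a dyadic Toeplitz subshift. The group $\Z\oplus\bigoplus_p\Z/p\Z$, with $p$ ranging over the primes, is realized in the odometer $\prod_p\Z/p\Z$.

On the other hand, a countable subgroup of an odometer need not be realizable, even if it is torsion free. Let $A_p$ be the group of rationals with denominator prime to $p$. Then $\Gamma=\bigoplus_pA_p$ embeds in the universal odometer. Given $s\in\Gamma$, choose $p$ outside its support. Then $s$ is divisible by $p$, so a finite quotient generated by $s$ has order prime to $p$. The summand $A_p$ is divisible by this order and maps to zero. Hence $\Gamma$ fails the condition of Corollary \ref{cor:abstract}.

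Two questions are left open by our construction. We do not know whether the subshift in Theorem \ref{thm:main} can always be taken uniquely ergodic, as it can for $G=\Z$ and large entropy \cite{DDMP2}. Nor do we know whether every $G$ of finite rank $d\ge2$ can be realized with polynomial complexity, and in particular with $p_X(m)\le m^d\omega(m)$.

\begin{thebibliography}{99}

\bibitem{Barrington} D. A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem{Bennett} C. H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. 17 (1973), 525--532.

\bibitem{BC} M. Ben-Or and R. Cleve, \emph{Computing algebraic formulas using a constant number of registers}, SIAM J. Comput. 21 (1992), 54--58.

\bibitem{BL} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. 349 (1997), 55--102.

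\bibitem{BK} W. Bu{\l}atek and J. Kwiatkowski, \emph{The topological centralizers of Toeplitz flows and their $\Z_2$-extensions}, Publ. Mat. 34 (1990), 45--65.

\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{CP} M. I. Cortez and S. Petite, \emph{Realization of big centralizers of minimal aperiodic actions on the Cantor set}, arXiv:1807.04654.

\bibitem{CK1} V. Cyr and B. Kra, \emph{The automorphism group of a shift of subquadratic growth}, Proc. Amer. Math. Soc. 144 (2016), 613--621.

\bibitem{CK2} V. Cyr and B. Kra, \emph{The automorphism group of a shift of linear growth: beyond transitivity}, Forum Math. Sigma 3 (2015), e5.

\bibitem{DDMP1} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016), 64--95.

\bibitem{DDMP2} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of Toeplitz subshifts}, Discrete Analysis 2017:11, 19 pp.

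\bibitem{Downarowicz} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. 385 (2005), 7--37.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012), 731--764.

\bibitem{DKK} A. Dymek, S. Kasjan and G. Keller, \emph{Automorphisms of $\mathcal B$-free and other Toeplitz shifts}, arXiv:2111.10679.

\bibitem{GLPS} S. Gao, R. Li, B. Peng and Y. Sun, \emph{Toeplitz subshifts of finite rank}, arXiv:2504.05582.

\bibitem{GP} J. G\'omez and S. Petite, \emph{On the centralizer and normalizer groups of odometers and Toeplitz subshifts}, arXiv:2610.06488.

\bibitem{Hochman} M. Hochman, \emph{Non-expansive directions for $\Z^2$ actions}, Ergodic Theory Dynam. Systems 31 (2011), 91--112.

\bibitem{PS} R. Pavlov and S. Schmieding, \emph{Local finiteness and automorphism groups of low complexity subshifts}, arXiv:2107.06062.

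\bibitem{Salo} V. Salo, \emph{Toeplitz subshift whose automorphism group is not finitely generated}, Colloq. Math. 146 (2017), 53--76.

\bibitem{Zinoviadis} C. Zinoviadis, \emph{Hierarchy and expansiveness in two-dimensional subshifts of finite type}, arXiv:1603.05464.

\bibitem{Zucker} A. Zucker, \emph{Minimal flows with arbitrary centralizer}, arXiv:1909.08394.

\end{thebibliography}

\end{document}
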